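\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gi}{\Gamma_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}

\title{Short presentations for Picard and Hurwitz modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mark and Paupert gave a method for presenting cusped arithmetic hyperbolic lattices, and ran it by computer on the Picard modular groups ${\rm PU}(2,1,\cO_d)$, $d=1,3,7$, and the Hurwitz modular group ${\rm PU}(2,1,\cH)$. We prove a criterion for simple connectivity which recovers their method and lets us present all four groups by hand. The Hurwitz group is obtained from its cusp stabilizer and an involution centralizing the diagonal subgroup by imposing two relations. Its known presentation had 968,480 relations.
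\end{abstract}

\section{Introduction}

An arithmetic lattice is easy to define as a group of matrices, but the definition says little about its relations. The classical way to find them is to build a fundamental domain. In complex and quaternionic hyperbolic space such domains have curved walls and intricate combinatorics, even for the smallest lattices.

Let $\cO_d$ be the ring of integers of $\mathbb{Q}(i\sqrt d)$ and $\cH$ the ring of Hurwitz quaternions. The group $\Gamma(d)={\rm PU}(2,1,\cO_d)$ was presented by means of a fundamental domain in \cite{FP} for $d=3$ and in \cite{FFP} for $d=1$. Mark and Paupert \cite{MP} instead applied Macbeath's theorem \cite{M} to a covering by horoballs. Their main result is a general presentation (Corollary~\ref{general} below), made explicit for $\Gamma(1)$, $\Gamma(3)$, $\Gamma(7)$ and $\Gamma(\cH)={\rm PU}(2,1,\cH)$. Their computer enumeration returns respectively 247, 583, 406 and 968,480 relations. Further machine computations show that $\Gamma(\cH)$ is generated by a cusp stabilizer and one involution, and that its abelianization is $\Z/3\Z$. Later work on Picard groups \cite{Po,D,DX} extends this method and shortens its output, again by computer. The presentation of $\Gamma(\cH)$ is so large that \cite{MPP} uses only its first thousand relations.

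In this paper we obtain the general presentation, presentations of all four groups, and these consequences, without a computer. The enumeration in \cite{MP} is long because it uses the whole nerve of the covering. We show that a much sparser complex is already simply connected, provided that a connectivity condition holds along one horosphere. For $\Gamma(1)$, $\Gamma(3)$ and $\Gamma(\cH)$ the complex has one orbit of edges and at most three orbits of triangles, and the condition is checked by a Euclidean algorithm. The group $\Gamma(7)$ also needs squares and a heptagon, and takes longer. Our relators for the Picard groups are different words from the machine-simplified ones printed in \cite{MP}, and we do not carry out Tietze transformations between the two lists.

Several ideas are borrowed. Horoball coverings and levels are used as in \cite{MP}, whose authors credit the approach to Allcock. The proof of Theorem~\ref{crit} combines a covering-space argument in the manner of \cite{M} with peak reduction, or equivalently the descending links of \cite{BB}. Lemma~\ref{coset} is a standard argument, compare \cite{B}. Finding generators by rounding in the Heisenberg group goes back at least to Allcock \cite{A}, for $\cO_1$, $\cO_3$ and $\cH$, and finding relations from a Euclidean algorithm goes back to Cohn \cite{C}, for ${\rm SL}_2$. For $d=3$ we recover the presentation of \cite{FP}. No result of these papers is needed to present the four groups.

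Section 2 contains the criterion and the general presentation, and Section 3 puts the criterion in coordinates. Sections 4 and 5, which are independent of each other, treat the Picard and Hurwitz groups.

\section{Cusp complexes and lattice presentations}

\subsection{A criterion for simple connectivity}

Let $\Gamma$ be a non-cocompact lattice of isometries of a rank one symmetric space $X$. Take a nonempty invariant set of cusp points $p$ and an invariant family of open horoballs $B_p$ based at them. We use two standard facts from reduction theory \cite{GR}: the family is locally finite, and some point of $X$ lies in exactly one closed horoball $\overline B_p$. A \emph{cusp complex} is a $\Gamma$-invariant polygonal 2-complex $K$ with these cusp points as vertices, without loops or multiple edges, such that $\overline B_p$ meets $\overline B_q$ whenever $p,q$ are adjacent.

\begin{dfn}
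Fix a vertex $p$ and a point $Z\in\partial B_p$. A vertex $q$ is \emph{low} if $Z\in B_q$. It is \emph{near} if it is a neighbor of $p$ and $Z\in\overline B_q$. Near vertices $q,q'$ are \emph{linked} if the path $q,p,q'$ is homotopic in $K$, with fixed endpoints, to an edge path whose interior vertices are all low.
\end{dfn}

\begin{thm}\label{crit}
Suppose that for every $p$ and every $Z\in\partial B_p$,
\begin{equation}\tag{$*$}
\text{$p$ has a low neighbor, and any two near vertices are linked.}
\end{equation}
Then $K$ is connected and simply connected.
\end{thm}

\Pf Let $L$ be the universal cover of a component of $K$, and give each vertex of $L$ the horoball of its image. For $Z\in X$ let $L_Z$, resp.\ $\overline L_Z$, be the full subgraph on the vertices whose open, resp.\ closed, horoball contains $Z$. For any full subgraph $L'$ between these two, $\pi_0(L_Z)\to\pi_0(L')$ is a bijection. Indeed, the first half of $(*)$ gives surjectivity, and the second half removes from a path in $L'$, one at a time, the interior vertices outside $L_Z$.

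By local finiteness, $L_Z\subset\overline L_{Z'}\subset\overline L_Z$ for $Z'$ close to $Z$. The resulting bijections make the sets $\pi_0(\overline L_Z)$ the fibers of a covering of $X$, which is trivial as $X$ is simply connected. A vertex of $L$ defines a continuous section over its closed horoball, hence a sheet. Every sheet arises in this way, and adjacent vertices define the same sheet. So there is exactly one sheet, and every $\overline L_Z$ is nonempty and connected.

Now take $Z$ lying in only one closed horoball $\overline B_p$. Then $\overline L_Z$ is the fiber of $L$ over $p$ and has no edges, so this fiber is a single point. Thus every component of $K$ contains $p$ and is simply connected. \EPf

\subsection{Reading off a presentation}

From now on the vertices form one orbit $\Gamma\infty$, and $\Gi$ is the stabilizer of $\infty$. Let $G$ be a group generated by a copy of $\Gi$ and a set $\mathcal A$, and let $\pi:G\to\Gamma$ be a homomorphism which is the identity on $\Gi$. Let $K_G$ be the graph on $G/\Gi$ with edges $\{g\Gi,gA\Gi\}$, $A\in\mathcal A$.

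\begin{lem}\label{coset}
Suppose that $K$ is connected and simply connected, that $g\Gi\mapsto\pi(g)\infty$ maps the neighbors of the vertex $\Gi$ bijectively to those of $\infty$, and that the boundary of one face in each $\Gamma$-orbit lifts to a closed path of $K_G$. Then $\pi$ is an isomorphism.
\end{lem}

\Pf By equivariance, the connected graph $K_G$ covers the 1-skeleton of $K$. Hence $\pi$ is onto. As $\ker\pi$ is transitive on fibers, all lifts of all face boundaries are closed. So the covering is a bijection and $\ker\pi\subset\Gi$, whence $\ker\pi=1$. \EPf

\begin{cor}[\cite{MP}]\label{general}
Suppose that the horoballs cover $X$. Let $A_0={\rm Id},A_1,\dots,A_r$ be such that the $A_a\infty$ represent the $\Gi$-orbits of vertices whose closed horoball meets $\overline B_\infty$. Then $\Gamma$ is presented by adjoining $A_1,\dots,A_r$ to $\Gi$, subject to those relations
$$A_a\gamma A_b=\gamma'A_c\gamma''\qquad(\gamma,\gamma',\gamma''\in\Gi)$$
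which hold in $\Gamma$. Finitely many of them suffice.
\end{cor}

\Pf Join two vertices when their closed horoballs meet, and fill in all triangles. Distinct near vertices are adjacent, so $(*)$ holds. The relations with $c=0$ show that the neighbors of $\Gi$ in $K_G$ are the cosets $\gamma A_b\Gi$ with $b\ne0$. Those with $a=0$ show that distinct neighbors have distinct images, and the others close up the triangles. Finally, edge stabilizers are finite, and edges and triangles fall into finitely many orbits. \EPf

For a lattice with several cusps the same complex is simply connected by Theorem~\ref{crit}, and \cite{B} converts the action on it into a presentation.

\section{The criterion in the Siegel model}

Let $\cO$ be $\cO_1$, $\cO_3$, $\cO_7$ or $\cH$. Vectors are columns, written as rows, and scalars act on the right. The real coordinates of a scalar $y$ are $y_0,y_1,\dots$, and $\Im y$ lies in $\R$ or $\R^3$. The letter $\e$ denotes a unit of $\cO$. Put
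$$J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\quad
T(z,a)=\begin{pmatrix}1&-\bar z&a\\0&1&z\\0&0&1\end{pmatrix},\quad
R_\e={\rm diag}(1,\e,1),\quad C_\e=\e\,{\rm Id},$$
where $2\Re a=-|z|^2$. Then $\Gamma$ is the group of matrices over $\cO$ preserving $\la Z,W\ra=W^*JZ$, modulo central scalars. Let $\infty=(1,0,0)$ and $o=J\infty=(0,0,1)$.

\medskip
{\bf The cusp stabilizer:} Elements of $\Gi$ are upper triangular, so $\Gi=N\rtimes M$, where $N$ consists of the integral translations $T(z,a)$ and $M$ is the finite group generated by the $R_\e$ and $C_\e$. We have
\begin{equation}\label{law}
\begin{gathered}
T(z,a)T(z',a')=T(z+z',a+a'-\bar zz'),\\
R_\e T(z,a)R_\e^{-1}=T(\e z,a),\qquad C_\e T(z,a)C_\e^{-1}=T(\e z\bar\e,\e a\bar\e).
\end{gathered}
\end{equation}
So $N$ is a central extension of the lattice $\Lambda$ of values of $z$ by the lattice $\cO^0$ of purely imaginary integers. Here $\Lambda=(1+i)\cO$ for $\cO_1$, and $\Lambda=\cO$ otherwise. Lifting $\Z$-bases of these lattices gives generators $T_1,\dots,T_k$ and a normal form $T_1^{n_1}\cdots T_k^{n_k}$ for $N$. A finite presentation of $\Gi$ then consists of the relations of $M$ and the normal forms, given by (\ref{law}), of the commutators and $M$-conjugates of the $T_i$. We present $\Gamma$ as a quotient of
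$$\widehat\Gamma=\la\,\Gi,\ J\mid J^2,\ [J,m]\ (m\in M)\,\ra.$$

{\bf Edges and triangles:} A vertex $A\infty$ has the first column of $A$ as an integral lift, unique up to a unit. The \emph{level} of two vertices is $|\la p,q\ra|^2$, computed on integral lifts, and the \emph{depth} of $q$ is its level with $\infty$. If $q\ne\infty$ is spanned by $(a,z,1)$, we say that it lies \emph{over} $z$.

The vertices of depth 1 are the integral null vectors $(a,z,1)=T(z,a)J\infty$, and $N$ permutes them simply transitively. Since $J$ centralizes $M$, the hypothesis on neighbors in Lemma~\ref{coset} therefore holds for the graph of edges of level 1, with $\mathcal A=\{J\}$ and $G$ any quotient of $\widehat\Gamma$ by relations true in $\Gamma$. Moreover, if $g\in\Gi J\Gi$, a relation putting $g^k$ in $\Gi$ closes up the lift of the polygon
$$\Pi(g)=(\infty,g\infty,\dots,g^{k-1}\infty).$$
So it is enough to show that the translates of suitable polygons make this graph connected and simply connected. Let $\omega$ be a primitive cube root of 1 in $\cO$, when there is one.

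\begin{lem}\label{tri}
For $\cO_1$, $\cO_3$ and $\cH$, a triangle with edges of level 1 is a translate of $\Pi(g_k)$, for one of the following elements that is defined over $\cO$:
$$g_0=T(0,i)J,\qquad g_1=T(1,\omega)JR_{-\omega},\qquad g_2=T(1+i,-1)J.$$
We have $g_0^3=C_iR_i^{-1}$, $g_1^3=C_\omega$, and $(T(z,-1)J)^3=-{\rm Id}$ whenever $|z|^2=2$.
\end{lem}

\Pf Move the triangle to $o,\infty,(a,z,1)$. Then $|a|=1$, so $k=|z|^2$ is 0, 1 or 2. Applying $J$ replaces $a$ by $\bar a$. Using this and the $C_\e$ we make $a=i,\omega,-1$ respectively, and using the $R_\e$ we make $z=0,1,1+i$. The rest is matrix multiplication. \EPf

{\bf The condition on a horosphere:} For $u>0$ take $B_q=\{Z:u|\la Z,q\ra|^2<-\la Z,Z\ra\}$. The boundary of $B_\infty$ is
$$H_u=\{Z=(x,y,1):2\Re x+|y|^2=-u\}.$$
Fix $Z\in H_u$ and put $h(q)=|\la Z,q\ra|$. A vertex is low when $h<1$, and a neighbor of $\infty$ is near when $h\le1$. We use these inequalities as definitions when $u=0$. If $q$ has depth $n$ and is spanned by $(a,z,1)$, then
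\begin{equation}\label{h}
h(q)^2=n(\phi_q^2+|s_q|^2),\qquad \phi_q=\tfrac12(|y-z|^2+u),\qquad s_q=\Im(x+\bar zy+\bar a).
\end{equation}
We write $\phi=-\Re x$ and $s=\Im x$ for the values at the origin. By (\ref{h}), closed horoballs at level 1 or 2 meet when $0<u\le1$.

\begin{lem}\label{zero}
If the edges of $K$ have level 1 and $(*)$ holds for $p=\infty$ and all $Z\in H_0$, then $K$ is connected and simply connected.
\end{lem}

\Pf Only finitely many vertices are near as $Z$ ranges over a compact set. So after a small change of $Z$ no new vertex is near, and the finitely many low vertices witnessing $(*)$ remain low. As $N\backslash H_0$ is compact, $(*)$ holds on $H_u$ for small $u>0$. Apply Theorem~\ref{crit}. \EPf

All triangles in our complexes will be null-homotopic, so adjacent near vertices are linked. A \emph{move} replaces a near vertex by a low neighbor of $\infty$ linked to it. Two vertices linked to the same low one are linked, so $(*)$ follows if all near vertices can be moved to one low vertex. We freely apply $\Gi$ to $Z$ and the vertices together, and use non-integral translations as changes of coordinates.

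As $q$ runs over the vertices of depth 1 over $z$, the value $s_q$ runs over a coset of $\cO^0$. We call $q$ \emph{reduced} if $|s_q|$ is minimal. For $\cO_1$ and $\cH$, where $\cO^0=\Z$ or $\Z^3$, a unit step in this coset is an edge. In these two cases we can therefore always move to a reduced vertex, which has $\|s_q\|_\infty\le\frac12$, and the reduced vertices over $z$ span a connected graph.

\section{Picard modular groups}

We begin with the results. In the last of them $\tau=\frac{1+i\sqrt7}2$, $U=T(\tau,-1)$, $V=T(\bar\tau,-1)$ and $R=R_{-1}$.

\begin{prop}\label{p3} $\Gamma(3)$ is the quotient of $\widehat\Gamma$ by the relation $g_1^3=1$.\end{prop}

\begin{prop}\label{p1} $\Gamma(1)$ is the quotient of $\widehat\Gamma$ by the relations $g_0^3=R_i^{-1}$ and $g_2^3=1$.\end{prop}

\begin{prop}\label{p7} $\Gamma(7)$ is presented by the generators $R,U,V,J$ and the relators
$$\begin{gathered}
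R^2,\quad(RU)^2,\quad(RV)^2,\quad[U,[U,V]],\quad[V,[U,V]],\quad J^2,\quad[J,R],\\
(UJ)^3,\quad(VJ)^3,\quad(UVUJ)^4,\quad(VUVJ)^4,\quad(UV^2UJ)^4,\quad(VUJ)^7.
\end{gathered}$$
\end{prop}

\begin{cor} The abelianizations of $\Gamma(3)$, $\Gamma(1)$, $\Gamma(7)$ are $\Z/6\Z$, $\Z/2\Z\times\Z/4\Z$, $\Z/2\Z$.\end{cor}

\Pf Use (\ref{law}). For $d=3$, $\widehat\Gamma^{ab}$ is the sum of cyclic groups of orders $6,2$ generated by $R_{-\omega},J$, and the relation eliminates $J$. For $d=1$ it is the sum of cyclic groups of orders $4,2,4,2$ generated by $R_i,T(1+i,-1),T(0,i),J$, and the relations eliminate the first two. For $d=7$ the relators reduce to $R^2=U=V=J=1$. \EPf

\subsection{The Eisenstein--Picard group $\Gamma(3)$}

Let $K$ have the edges of level 1 and all triangles. By Lemmas~\ref{coset}--\ref{zero}, Proposition~\ref{p3} follows from $(*)$ on $H_0$, which we now check.

Let $z^*\in\cO_3$ be nearest to $y$ and let $p^*$ be reduced over $z^*$. It is low, since $h^2\le\frac1{36}+\frac34$. Take another near vertex and normalize it to be $o$, so that $|s|\le1$, $|y|\le\sqrt2$ and $(y,s)\ne(0,0)$. Let $\e$ be a unit nearest to $y$, with $\e=z^*$ if $z^*$ is a unit, and put $c=s+\Im(\bar\e y)$. The angle between $\e$ and $y$ is at most $\pi/6$. Hence $|c|\le1+|y|/2<\sqrt3$, and $|y-\e|<1$ unless $y=0$. The two neighbors of $o$ over $\e$ have $s_q=c\pm\sqrt3/2$, so they include every reduced vertex over $\e$. For such a vertex
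$$h^2=\tfrac14|y-\e|^4+(|c|-\sqrt3/2)^2<1,$$
and we can move to it. If $z^*$ is a unit this reaches $p^*$, and if $z^*=0$ the next move does. Otherwise 0 is not a nearest point to $y$, because two nearest points differ by a unit. Then $|y-\e|<|y|$, and we conclude by induction. \EPf

\subsection{The Gauss--Picard group $\Gamma(1)$}

Again $K$ has the edges of level 1 and all triangles, and we must check $(*)$ on $H_0$.

\begin{lem}\label{two} Near vertices $q,q'$ at level 2 are linked.\end{lem}

\Pf Suppose $h(q')\le h(q)$, so that $h(q)\ne0$. Normalize $q=o$ and $q'=(-1\pm i,z,1)$, apply $J$, and rescale $Z$ to lie in $H_0$. Now $q=\infty$ and $q'$ lies over a unit. It suffices to show that the common neighbors of $q,q'$ span a connected graph, and that one of them has $h<1$.

Translate $q'$ to the origin, so that $h(q')=\sqrt2|x|\le1$. The common neighbors become the eight points $(\frac{-1\pm i}2,\e,1)$. The two over $\e$ are adjacent, and $(\frac{-1+i}2,\e,1)$ is adjacent to $(\frac{-1-i}2,i\e,1)$, so they form a cycle. Take $\e$ nearest to $y$ and put $c=s+\Im(\bar\e y)$. Then $|y-\e|\le1$ and
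$$|c|\le|s|+|y|/\sqrt2\le|s|+\phi+\tfrac14\le\sqrt2|x|+\tfrac14\le\tfrac54.$$
So one point over $\e$ has $h^2\le\frac14+(|c|-\frac12)^2\le\frac{13}{16}$. \EPf

{\em Proof of Proposition~\ref{p1}}. Move a near vertex to a reduced one and normalize that to be $o$. Write $y=(1+i)v$, so that $x=-|v|^2+is$ with $|v|\le1$ and $|s|\le\frac12$. By Lemma~\ref{two}, we can move to any low vertex among the $(a,(1+i)\e,1)$ with $a\in\{-1,-1\pm i\}$. These have $h=|x+2\bar\e v+\bar a|$. Unless 0 is the only point of $\Lambda$ nearest to $y$, a rotation puts us in one of two cases.

If $v_0\ge\frac12\ge|v_1|$, then $|s+2v_1|\le\frac32$. So one of these vertices over $1+i$ is reduced, and it has $h^2\le|v-1|^4+\frac14\le\frac12$.

If $v_0,v_1>\frac12$, put $e=2v-1-i$, so that $e_0,e_1>0$. The values $|x+e|$ and $|x-ie|$ occur for $\e=1$ and $\e=i$. One of them is less than $|x|$, because
$$e_0(|x+e|^2-|x|^2)+e_1(|x-ie|^2-|x|^2)=|e|^2(e_0+e_1-2|v|^2)<0.$$

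These moves decrease $|y-z|$ until $z$ is a nearest point of $\Lambda$. The first case, with $v_0=\frac12$, connects the nearest points to each other. Reduced vertices over them have $h^2\le\frac12$, so $(*)$ holds. \EPf

\subsection{The group $\Gamma(7)$}

Put $\theta=\sqrt7$. We write $[z,t]$ for the point spanned by $(-|z|^2/2+it,z,1)$, so that $s_q=s-t+\Im(\bar zy)$. By (\ref{law}), $UV=T(1,-\bar\tau)$ and $VU=T(1,-\tau)$. So $N$ is the integer Heisenberg group on $U,V$, and the first line of relators in Proposition~\ref{p7} presents $\widehat\Gamma$.

\medskip
{\bf The polygons:} As in Lemma~\ref{tri}, the triangles with edges of level 1 are the translates of $\Pi(UJ)$ and $\Pi(VJ)$.

The words $UVU$, $VUV$, $UV^2U$ are the $T(z,-2)$ with $z=1+\tau,\,1+\bar\tau,\,2$. Up to sign these are all the integers of norm 4. The element $T(z,-2)J$ cyclically permutes $o$, $\infty$, $(-2,z,1)$, $(1,-z,-2)$, so it has order 4. Thus any path $q,p,q'$ with edges of level 1 and ends at level 4 lies on a translate of one of these squares. For lifts with $\la p,q\ra=\la p,q'\ra=-1$, the fourth vertex is $q+q'-p$.

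Finally, for $g=VUJ$ the vectors $v_k=g^k\infty$ are
$$\begin{array}{lll}
v_1=(-\tau,1,1),&v_2=(\tau-2,\bar\tau,-\tau),&v_3=(1+\tau,-1,\tau-2),\\
v_4=(\bar\tau,\tau,1+\tau),&v_5=(-1,1,\bar\tau),&v_6=(0,0,-1),
\end{array}$$
and $v_7=-v_0$, so $g^7=-{\rm Id}$. Let $K_1$ have the edges of level 1, and the translates of these six polygons as faces. We must show that $K_1$ is connected and simply connected. Complex conjugation preserves $K_1$, since it exchanges $U,V$ and $(UVJ)^{-1}=RJgJR$. By a \emph{symmetry} we mean an element of the group generated by $\Gi$ and conjugation.

\medskip
{\bf Vertices of depth 1 and 2:} Those of depth 1 are the $[z,t]$ with $z\in\cO_7$ and $t\equiv\theta|z|^2/2$ mod $\theta$. By a symmetry, a vertex of depth 2 has a lift $(a,z,\bar\tau)$ with $z\in\{0,1\}$. This vector is null exactly when $a\in-z+\bar\tau i\theta\Z$, and then it is primitive only if $z=1$. So the vertices of depth 2 form the $N$-orbits of $b=v_5=[\tau/2,-\theta/4]$ and its conjugate. The half-turn $UR$ fixes $b$. The \emph{row} $\Im z=k\theta/4$ carries vertices of depth 1 if $k$ is even, and vertices of depth 2, spaced $\frac12$ apart, if $k$ is odd.

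Vertices $[z,t],[z',t']$ of depths $n,n'$ have level $nn'(\delta^4/4+\Delta^2)$, where $\delta=|z-z'|$ and $\Delta=t-t'+\Im(\bar z'z)$. Call them \emph{close} if they are distinct and satisfy the bounds below. The last column lists all close pairs up to symmetry, with their levels as subscripts.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
n,n'&\delta^2\le&|\Delta|<&\\ \hline
1,1&25/4&\theta&o\ \text{with}\ [\tau,0]_1,\quad[1,\pm\frac\theta2]_2,\quad[2,0]_4,\quad[1+\tau,0]_4\\
2,1&2&3\theta/4&b\ \text{with}\ o=[0,0]_1,\quad w=[-1,-\frac\theta2]_2,\quad[1,\frac\theta2]_4,\quad v_1=[1,-\frac\theta2]_4\\
2,2&3/2&5\theta/8&b\ \text{with}\ b'=[1+\frac\tau2,0]_1,\quad v_2=[\frac{1+\tau}2,-\frac\theta2]_4
\end{array}$$
Pairs of level 1 or 2 satisfy the bounds. Hence $\infty$ and $b$ have exactly two common neighbors in $K_1$, namely $o$ and $[\tau,0]$, and these are adjacent. Form $K$ by adding each edge of level 2 together with its two triangles of levels $1,1,2$. This changes neither $\pi_0$ nor $\pi_1$.

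With $\kappa=(1+\tau)/2$, the vectors
$$E=(-1,\kappa,1),\qquad F_1=(1,-\kappa,0),\qquad F_2=(0,-\kappa,-1)$$
are orthogonal, of norms $-1,1,1$. Put $F_3,F_4=\bar\tau(F_1\mp F_2)/2$, so that $F_1,F_2=\tau(F_4\pm F_3)/2$. Up to factors of modulus 1, the pairs $E\pm F_k$ for $k=1,\dots,4$ are the integral lifts of
\begin{equation}\label{eight}
o,\ [1+\tau,0];\qquad\infty,\ (-1,1+\tau,2);\qquad b,\ [1,\theta/2];\qquad[\tau,0],\ b'.
\end{equation}
By the formula for the fourth vertex, the first two pairs are the diagonals of a square of $K$, and so are the last two. Each vertex of one square is adjacent to each vertex of the other, since $|1\pm\tau/2|^2\in\{1,2\}$.

By the table, a triangle with two edges of level 2 is equivalent to $\infty,b,b'$. This one is filled by the second square and the three triangles joining $\infty$ to its other sides. So all triangles in $K$ are null-homotopic.

\medskip
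{\bf Linking close pairs:} We check $(*)$ on $H_u$ for $u=7/16$. By (\ref{h}), a near vertex over $z$ satisfies
\begin{equation}\label{reach}
|y-z|\le5/4\quad\text{(depth 1)},\qquad|y-z|<0.99<3\theta/8\quad\text{(depth 2)}.
\end{equation}
Two near vertices always satisfy the bound on $\Delta$ in the table. Indeed, with $m=(z+z')/2$,
$$|\Delta|\le|s_q|+|s_{q'}|+\delta|y-m|\le|s_q|+|s_{q'}|+\phi_q+\phi_{q'}-u\le\sqrt{2/n}+\sqrt{2/n'}-u.$$
In particular, any two near vertices of depth 1 are close.

\begin{lem}\label{close}
Close near vertices are linked, provided, when both have depth 2, that $y$ is within $\theta/8$ of their row.
\end{lem}

\Pf Only the pairs of level 4 need an argument.

\smallskip
(a) \emph{The pair $o,[2,0]$.} Translate it to $[\pm1,0]$. The fourth vertex of its square has $h=2|x|$, so we may assume $|x|\ge\frac12$. Averaging $h^2$ over the pair gives $|x|^2+3\phi+\frac14-u\le1$. Hence $\phi\le\frac5{16}$ and $0.39\le|s|\le1$. One of the common neighbors $[0,\pm\theta/2]$ then has $h^2=\phi^2+(\theta/2-|s|)^2<0.97$.

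\smallskip
(b) \emph{The pairs $o,[1+\tau,0]$ and $b,[1,\theta/2]$.} These are diagonals $E\pm F_k$. The paths between their ends through the other six vertices of (\ref{eight}) are homotopic across triangles, so it suffices that one of the six be low. Let $e,\beta,\gamma$ be the products of $Z$ with $E$, $F_k$ and the $F_l$ orthogonal to $F_k$. Then $|e|^2=|\beta|^2+|\gamma|^2+u$, and $|e|^2+|\beta|^2\le1$ because the pair is near. The six values of $h$ are $|e\pm\gamma|$ and $|e\pm\nu(\gamma\pm\beta)/2|$, where $\nu$ is $\bar\tau$ or $\tau$. If all are at least 1, then averaging their squares over the sign of $\beta$ gives
$$2|\Re(\bar e\gamma)|\le|\gamma|^2-|\beta|^2,\qquad2|\Re(\nu\bar e\gamma)|\le|\gamma|^2-|\beta|^2.$$
So $|\Im(\bar e\gamma)|\le3|\gamma|^2/(2\theta)$, and hence $|e||\gamma|\le|\gamma|^2$. As $|e|>|\gamma|$, this forces $\gamma=\beta=0$. But then all six values equal $\sqrt u<1$, a contradiction.

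\smallskip
(c) \emph{The pair $b,v_1$.} We are done if the common neighbor $o$ is low. We are also done if $w$ is low, since $w$ is adjacent to $b$ and linked to $v_1$ by (a). So assume $|x|\ge1$ and $h(w)\ge1$. Across the heptagon, the path $b,\infty,v_1$ is homotopic to $b,v_3,v_1$, and we show that $v_3$ is low. We have
$$h(b)=|\tau x+y-1|,\qquad h(v_1),h(w)=|x-\bar\tau\pm y|,\qquad h(v_3)=|(1+\tau)x+y+\tau-2|.$$
Put $\eta=s+\theta/2$ and $Q=(\frac32-\phi)^2+\eta^2$. Expanding gives
\begin{equation}\label{hept}
h(v_3)^2=h(b)^2+h(v_1)^2+Q-\tfrac{41}{16}.
\end{equation}
The inequality $|\bar\tau x+\tau|\le h(b)+h(v_1)\le2$ reads $2|x|^2+3\phi+\theta s\le2$. With $\phi\ge\frac7{32}$ and $|x|\ge1$, it yields $\phi<\frac23$, $\eta>-\frac38$ and $s\le-\sqrt{1-\phi^2}$.

Suppose $\phi\ge\frac5{16}$. If $\eta\le0$ then $Q\le(\frac{19}{16})^2+(\frac38)^2<\frac{25}{16}$. If $\eta>0$ then $Q\le5-3\phi-\theta\sqrt{1-\phi^2}$, which decreases on $[\frac5{16},\frac23]$ from a value below $1.55<\frac{25}{16}$. In both cases $v_3$ is low by (\ref{hept}).

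Suppose $\phi\le\frac5{16}$. Then $|\eta|<\frac38$. Substituting $h(v_1)^2=2|x-\bar\tau|^2+2|y|^2-h(w)^2$ in (\ref{hept}) gives $h(v_3)^2\le3(\phi^2+\phi+\eta^2)-\frac{11}{16}\le\frac{247}{256}$.

\smallskip
(d) \emph{The pair $b,v_2$.} Across the heptagon, $b,\infty,v_2$ is homotopic to $b,v_4,v_2$, so it suffices that $v_4$ be low. Translate $b$ to the origin. Then
$$v_2=[\tfrac12,-\tfrac{3\theta}8],\qquad b'=[1,0],\qquad v_4=[\tfrac{3-i\theta}8,-\tfrac\theta8],\qquad s_{v_4}=s+\tfrac38y_1+\tfrac\theta8(1+y_0).$$
We have $|y_1|\le\theta/8$. Either member of the pair can be normalized to be $b$, so we may assume $y_0\ge\frac14$. As $b$ and $v_2$ are near, $s>-0.71$ and $s+y_1/2<-0.28$. If $y_0\le\frac12$, it follows that
$$(y_0-\tfrac38)^2\le\tfrac1{64},\qquad|s_{v_4}|\le0.31-\tfrac38y_1.$$
The resulting bound (\ref{h}) on $h(v_4)^2/4$ is convex in $y_1$, and is less than $0.24$ at $y_1=\pm\theta/8$. So the pair is linked whenever $y_0$ lies between the abscissas of its members.

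Let $y_0>\frac12$, and recall that $y_0<1$. If $b'$ is low we are done, since it is adjacent to $b$ and linked to $v_2$ by the case just treated. Otherwise $\phi_{b'}<\phi$ gives $|s+y_1|>|s|$, so $y_1<0$. Then $\phi_{b'}\le\frac{51}{128}$ gives $s\le-0.58-y_1<-0.24$. From $\phi^2+s^2\le\frac12$ and $\phi\ge\frac{11}{32}$ we get $y_0<0.95$ and $s>-0.62$. Hence
$$(y_0-\tfrac38)^2\le\tfrac13,\qquad|s_{v_4}|\le0.13-\tfrac12y_1.$$
The bound on $h(v_4)^2/4$ is again convex, and is less than $0.24$ at $y_1=-\theta/8$ and $y_1=0$. \EPf

{\em Proof of Proposition~\ref{p7}}. For fixed $y$, a vertex $q=[z,t]$ of depth $n$ is low when $s$ lies in the open interval with center $t-\Im(\bar zy)$ and radius $r_z=(1/n-\phi_q^2)^{1/2}$. This radius is concave in $y$, and the intervals over $z$ repeat with period $\theta$. The point $y$ is within $\theta/8$ of some row.

\smallskip
\emph{The row has depth 1.} Take it to be the real axis. We claim that if $|y_0|\le\frac78$, there is a low vertex over $0$, $1$ or $-1$. The corresponding centers are $0$ and $\theta/2\mp y_1$. If $|y_0|\le\frac18$, then $r_0>0.95$ and $r_{\pm1}>0.42>|y_1|$, and the intervals cover $\R$ because $0.95+0.42>\theta/2$. If $\frac18\le y_0\le\frac78$, then $r_0+r_1>0.95+0.75>5\theta/8$ at the corners of this rectangle, hence throughout it, and again the intervals cover. Negative $y_0$ is symmetric.

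After a translation, the claim provides a low vertex of depth 1. By Lemma~\ref{close} it remains to link each near vertex of depth 2 to some low vertex of depth 1. By (\ref{reach}) it lies in an adjacent row, and we normalize it to be $b$, keeping $|y_1|\le\theta/8$. Then $-0.74<y_0<1.24$. If $y_0\le\frac78$, the vertex given by the claim is close to $b$. Otherwise $|y-1|^2\le0.24^2+\frac7{64}<(\sqrt2-1)^2$. Then $\sqrt2|x|\le h(b)+|y-1|<\sqrt2$, so the neighbor $o$ of $b$ is low.

\smallskip
\emph{The row has depth 2.} By a symmetry, $|y_1-\theta/4|\le\theta/8$ and $|y_0|\le\frac14$. The vertices $b$, $o$ and $[-\bar\tau/2,\theta/4]$ have radii greater than $0.58$, $0.67$, $0.58$, and centers
$$\tfrac14(\theta y_0-\theta-y_1),\qquad0,\qquad\tfrac14(\theta y_0+\theta+y_1).$$
Modulo $\theta$, the two gaps next to 0 are at most $13\theta/32<1.08$, and the third is at most $7\theta/16<1.16$. So there is a low vertex over $\tau/2$, $0$ or $-\bar\tau/2$. By (\ref{reach}), every near vertex lies over $0$, $\pm1$, $\tau$ or $\tau-1$, or in the given row with abscissa $\pm\frac14$ or $\pm\frac34$. Each is equal or close to that low vertex, and Lemma~\ref{close} applies.

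\smallskip
This proves $(*)$, and we conclude by Theorem~\ref{crit} and Lemma~\ref{coset}. \EPf

\section{The Hurwitz modular group}

Here $\cH=\Z[i,j,k,\sigma]$ with $\sigma=\frac{1+i+j+k}2$, and we take $\omega=\sigma^2=\sigma-1$.

\begin{thm}\label{hur}
$\Gamma(\cH)$ is the quotient of $\la\,\Gi,J\mid J^2,\ [J,m]\ (m\in M)\,\ra$ by the two relations
$$\bigl(T(0,i)J\bigr)^3=C_iR_i^{-1},\qquad\bigl(T(1,\omega)JR_\sigma^{-1}\bigr)^3=C_\sigma^2.$$
In particular it is generated by $\Gi$ and the involution $I_0=JR_{-1}$.
\end{thm}

\begin{thm}\label{ab} The abelianization of $\Gamma(\cH)$ is $\Z/3\Z$, generated by $R_\sigma$.\end{thm}

We need one fact about $\cH$. For a quaternion $w$, let $\alpha(w)$ and $\beta(w)$ be the maxima of $\Re(\lambda w)$ over the $\lambda\in\cH$ with $|\lambda|^2=1$ and $|\lambda|^2=2$ respectively.

\begin{lem}\label{cell} $|w|^2\le\alpha(w)\beta(w)\le2\alpha(w)^2$.\end{lem}

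\Pf Multiply $w$ by a unit so that $\alpha(w)=w_0$. The units $\frac{1\pm i\pm j\pm k}2$ then show that
\begin{equation}\label{cone}|w_1|+|w_2|+|w_3|\le w_0.\end{equation}
So $|w|^2\le w_0(w_0+\|\Im w\|_\infty)\le\alpha(w)\beta(w)$. Finally, an element of norm 2 is a sum of two units. \EPf

{\em Proof of Theorem~\ref{hur}}. Let $K$ have the edges of level 1 and all triangles. We check $(*)$ on $H_0$. The neighbors of $o$ over a unit $\e$ are the eight vertices $(\frac{-1\pm i\pm j\pm k}2,\e,1)$. Put $P=\frac12|y-\e|^2$ and $c=s+\Im(\bar\e y)$. The lowest of the eight, $q_\e$, satisfies
\begin{equation}\label{cube}
h(q_\e)^2=P^2+\sum_{l=1}^3(|c_l|-\tfrac12)^2=P^2+|c|^2-\|c\|_1+\tfrac34.
\end{equation}
In particular,
\begin{equation}\label{easy}
q_\e\text{ is low if }|y-\e|<1\text{ and }\|c\|_\infty\le1.
\end{equation}
Call $z\in\cH$ \emph{central} if $\alpha(y-z)\le\frac12$. A point nearest to $y$ is central. By Lemma~\ref{cell} a central point has $|y-z|^2\le\frac12$, so the reduced vertices over it have $h^2\le\frac1{16}+\frac34$ and are low.

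\medskip
{\bf Step 1: reaching $|y-z|\le1$.} From a near vertex, move along edges as long as $h$ decreases. Normalize the final vertex to be $o$. Then $\|s\|_\infty\le\frac12$ and $\phi=|y|^2/2\le1$. Suppose that $\phi>\frac12$, and put $\mu=1-x$, so that
$$|\mu|^2=1+2\phi+|x|^2\ge(1+\phi)^2>\tfrac12(1+6\phi).$$
For $|\lambda|^2=2$, the neighbor $(-1,\lambda,1)$ of $o$ has $h=|\bar\lambda y-\mu|\ge|x|$. Expanding, we get $\beta(y\bar\mu)\le\frac12(1+6\phi)$. By Lemma~\ref{cell}, $\alpha(y\bar\mu)\ge4\phi|\mu|^2/(1+6\phi)$. Hence for some unit $\e$,
\begin{equation}\label{key}
(P+\tfrac12)^2+|c|^2=|\bar\e y-\mu|^2\le2\phi-\frac{2\phi-1}{1+6\phi}\,|\mu|^2<\phi+\tfrac12\le\tfrac32.
\end{equation}

We claim that $P<\frac12$. Otherwise $\Re(\bar\e y)=\phi+\frac12-P$ lies in $[0,\phi]$, so $|c-s|^2\ge2\phi-\phi^2$ and
$$\|c\|_1\ge-2\,c\cdot s=|c-s|^2-|c|^2-|s|^2\ge2\phi-|x|^2-|c|^2.$$
Then (\ref{cube}) and (\ref{key}) give
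$$h(q_\e)^2-|x|^2\le P^2+2|c|^2+\tfrac34-2\phi<\tfrac54-2P-P^2\le0,$$
contrary to the choice of $o$. Thus $|y-\e|<1$. If $|c|\le1$ then $q_\e$ is low by (\ref{easy}). If $|c|>1$ it is low by (\ref{cube}), since $P^2+|c|^2<\frac54$ by (\ref{key}). So we can move to $q_\e$.

\medskip
{\bf Step 2: reaching a central point.} Suppose that $o$ is reduced, $|y|\le1$ and 0 is not central. Rotate so that $y_0=\alpha(y)>\frac12$, whence $|y-1|<|y|$. If $\|s+\Im y\|_\infty\le1$, then $q_1$ is low by (\ref{easy}). Otherwise, after applying some $C_\e$, we have $s_1+y_1>1$. Then $s_1>0$ and $y_1>\frac12$. So $|y-i|<|y|$, and $|y_2|+|y_3|<\frac12$ by (\ref{cone}). For $\e=i$ we find
$$c=(s_1-y_0,\ s_2+y_3,\ s_3-y_2),$$
and $q_i$ is low by (\ref{easy}). Either move decreases $|y-z|$, so by repeating it we reach a central point.

\medskip
{\bf Step 3: joining the central points.} Distinct central points satisfy $|z-z'|^2\le2$. If $|z-z'|=1$, normalize them to be $0,1$, with $o$ reduced. Then $\|\Im y\|_\infty\le\frac12$, so $q_1$ is low by (\ref{easy}). If $|z-z'|^2=2$, normalize them to be $0,1+i$. Then $y=\frac{1+i}2$, and we pass through the central point 1.

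\medskip
This proves $(*)$, so $K$ is connected and simply connected by Lemma~\ref{zero}. Of the three triangles in Lemma~\ref{tri}, $\Pi(g_2)$ can be omitted. Indeed $\infty$, $o$, $p=(\omega,1,1)$ and $p'=(-1,1+i,1)$ are pairwise adjacent, and the other three faces of this tetrahedron are translates of $\Pi(g_1)$. For the two containing $\infty$, this is because their other vertices lie over points that differ by a unit. The same holds for $o,p,p'$ after applying $J$, the points being $\bar\omega$ and $-1-i$. Lemma~\ref{coset} now gives the presentation. \EPf

{\em Proof of Theorem~\ref{ab}}. By (\ref{law}), $T(\bar\sigma,\omega)T(\sigma,\omega)=T(1,\omega)$. These three elements are conjugate, so they vanish in the abelianization. Their $M$-conjugates generate $N$, since they span $\Lambda$ and $T(1,i\omega i^{-1})T(-1,\omega)=T(0,i)$.

The abelianization $\chi:\cH^\times\to\Z/3\Z$ of the binary tetrahedral group sends $\sigma$ to a generator. So $\Gamma(\cH)^{ab}$ is generated by $R_\sigma,C_\sigma,J$, with $R_\sigma^3=C_\sigma^3=J^2=1$. The second relation of Theorem~\ref{hur} gives $J=C_\sigma^2$, so both $J$ and $C_\sigma$ vanish. Conversely, the map sending $R_\e$ to $\chi(\e)$ and killing $N$, $J$ and the $C_\e$ respects all the relations. \EPf

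\end{document}
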